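# Exact energy states and stability of the Hulthén plus Coulomb-like potential with position-dependent mass function in external magnetic fields

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the position-dependent mass (PDM) Schrödinger equation for the Hulthén plus Coulomb-like potential in magnetic and Aharonov–Bohm (AB) flux fields without the Greene–Aldrich approximation. For every real deformation parameter $q$, the wave functions are series that converge on the whole physical domain. The energies are limits of roots of explicit polynomials, with a proved rate of convergence. For $q\ge1$ each level is also enclosed between two closed-form expressions. We find the necessary and sufficient condition for the energy to be bounded below, and prove that a stable system with $q=1$ has at most two bound states.

**Keywords:** Schrödinger equation; Hulthén plus Coulomb-like potential; position-dependent mass; Aharonov–Bohm flux; exact quantization condition; energy bounds.

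## 1. Introduction

Analytical solutions for exponential potentials are widely used in atomic, molecular and nuclear physics. Outside the $s$ wave they usually rest on the Greene–Aldrich (GA) approximation [1] or a refinement of it [2], in which inverse powers of the radius are replaced by exponential functions. The error is normally assessed numerically, and a recent study found that it can exceed the binding energy [3].

Position-dependent masses, for their part, describe carriers in inhomogeneous semiconductors [4]. PDM particles in magnetic and AB flux fields have been studied in Refs. [5–7]. Algadhi and Mustafa solved several power-law masses exactly [6,7], but their treatment of an exponentially screened mass again uses the GA approximation [7].

Controlled results are available for constant mass. Hall [8] and Wang et al. [9] compared the Yukawa and Hulthén problems by operator inequalities. Kościk and Okopińska [10] kept the exact centrifugal term of the Hulthén problem in a Frobenius series, which has a finite radius of convergence and was applied to a confined particle.

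Eshghi, Sever and Ikhdair [11] considered the potential

$$V(\rho)=-\frac{V_0e^{-\lambda\rho}}{1-qe^{-\lambda\rho}}+\frac{V_1}{\rho},\tag{1}$$

with $V_0,V_1,\lambda>0$ and $q$ real, together with the mass function

$$M(\rho)=\frac{M_0}{1-qe^{-\lambda\rho}}.\tag{2}$$

They obtained approximate energies and wave functions from a GA replacement and the Nikiforov–Uvarov (NU) method, with no error estimate. We know of no treatment of the unapproximated equation, and we give one here.

The paper is arranged as follows. In Section 2 we derive the exact radial equation, closed-form energies with error bounds (Results 1 and 2), the stability conditions and the count of bound states (Results 3 and 4), and the exact wave functions and quantization condition (Result 5). Section 3 contains our conclusions.

## 2. Exact Treatment of the Schrödinger Equation with q-Deformed PDM Function

As in Ref. [11], the planar motion is governed by

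$$\Big(\hat p+\frac ec\vec A\Big)\cdot\frac1{2M(\rho)}\Big(\hat p+\frac ec\vec A\Big)\Psi=[E-V(\rho)]\Psi,\qquad \vec A=\Big(\frac{B_0e^{-\lambda\rho}}{1-qe^{-\lambda\rho}}+\frac{\Phi_{AB}}{2\pi\rho}\Big)\hat\varphi .\tag{3}$$

We put $r=\lambda\rho$ and $\Psi=e^{im\varphi}R(r)$, and define

$$\varepsilon=\frac{2M_0E}{\hbar^2\lambda^2},\quad v=\frac{2M_0V_0}{\hbar^2\lambda^2},\quad w=\frac{2M_0V_1}{\hbar^2\lambda},\quad b=\frac{eB_0}{\hbar c\lambda},\quad \alpha=\frac{e\Phi_{AB}}{2\pi\hbar c},\quad \mu=m+\alpha,$$

$$a=1-qe^{-r},\qquad y=e^{-r}/a,\qquad L=1/r.\tag{4}$$

The mass is positive for $r>r_0$, where $r_0=0$ if $q\le1$ and $r_0=\ln q$ if $q>1$. We take this region as the physical domain and write $x=r-r_0$. Equation (3) becomes

$$-r^{-1}(raR')'+\big[a(\mu L+by)^2-vy+wL\big]R=\varepsilon R .$$

Since $a'/a=qy$, $1/a=1+qy$ and $y'=-y(1+qy)$, the function $u=\sqrt{ra}\,R$ satisfies

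$$-u''+Uu=\frac{\varepsilon}{a}\,u,\qquad U=A_1L^2+A_2Ly+A_3y^2+A_4y+wL,\tag{5}$$

where

$$A_1=\mu^2-\tfrac14,\quad A_2=2\mu b+q\big(w+\tfrac12\big),\quad A_3=b^2-qv-\tfrac14q^2,\quad A_4=-v-\tfrac12q .$$

The spectrum thus depends on $m$ and $\Phi_{AB}$ only through $\mu$, as gauge invariance requires. Formula (7) of the arXiv version of Ref. [11] does not have this property.

The energy form and the norm in the channel $m$ are

$$Q[u]=\int_0^\infty(u'^2+Uu^2)\,dx,\qquad \|u\|^2=\int_0^\infty\frac{u^2}{a}\,dx,\qquad u\in C_c^\infty(0,\infty).\tag{6}$$

Near $x=0$ we have $U=(\nu^2-\frac14)x^{-2}+O(x^{-1})$, with

$$\nu^2=\begin{cases}\mu^2,&q<1,\\ (\mu+b)^2+w-v+\frac14,&q=1,\\ (b^2-qv)/q^2,&q>1.\end{cases}\tag{7}$$

If $\nu^2<0$, the sharpness of Hardy's inequality and a scaling towards $x=0$ show that $Q$ is unbounded below. We say that the channel collapses.

If $\nu^2\ge0$, we take $\nu\ge0$ and set $s=\nu+\frac12$. At $\varepsilon=0$, Eq. (5) is then non-oscillatory at both ends, because $U>0$ for large $x$. By Sturm–Liouville theory [12], $Q$ is bounded below and its Friedrichs extension, which we use throughout, selects the solution $u\sim x^s$. The essential spectrum is $[0,\infty)$, and below it lie finitely many simple eigenvalues. These are the bound states.

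We write $\varepsilon_{nm}$, $n=0,1,\dots$, for the min–max values of (6). Thus $\varepsilon_{nm}=0$ when the $n$th level is absent.

**Energy states in closed form.** Let $q\ge1$, and put

$$\beta=b/q,\qquad \tilde A_2=A_2/q,\qquad Y=qy=\frac1{e^x-1}.$$

Then $a=1/(1+Y)$ runs over $(0,1)$ and may serve as the variable. Collecting terms in (5) gives the identity

$$U=\big(\nu^2-\tfrac14\big)Y(1+Y)-gY+\frac{\mathcal V(a)}a,\qquad \mathcal V=A_1f_1-\tilde A_2f_2+wf_3 .\tag{8}$$

For $q=1$, with $h=L-y$, the entries are

$$g=b(b+\mu)+\tfrac12(1-w),\quad f_1=a\big[L^2-y(1+y)\big],\quad f_2=ay\big(\tfrac12-h\big),\quad f_3=ah,\tag{9}$$

and for $q>1$ they are

$$g=\beta^2+\tfrac14-\tilde A_2/r_0,\quad f_1=aL^2,\quad f_2=axYL/r_0,\quad f_3=aL.\tag{10}$$

If $\mathcal V$ is dropped, the regular solution at $\varepsilon=-\kappa^2$, $\kappa>0$, is

$$u=a^s(1-a)^\kappa\,{}_2F_1\big(s+\kappa+\sqrt g,\ s+\kappa-\sqrt g;\ 2s;\ a\big).$$

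Its growing part $e^{\kappa x}$ has the coefficient $\Gamma(2s)\Gamma(2\kappa)/[\Gamma(s+\kappa+\sqrt g)\Gamma(s+\kappa-\sqrt g)]$. This vanishes exactly when $\kappa=\sqrt g-s-n$.

Now replace $\mathcal V$ by any function $p(a)=p_0+p_1a+p_2/a$. Since

$$p/a=p(1)(1+Y)-p_1Y+p_2Y(1+Y),$$

this only shifts $\varepsilon$, $g$ and $\nu^2$. Provided $\nu^2+p_2\ge0$, the min–max values are therefore

$$\mathcal E_n[p]=p(1)-\Big(\sqrt{(g+p_1)_+}-\sqrt{\nu^2+p_2}-n-\tfrac12\Big)_+^2,\qquad t_+=\max(t,0).\tag{11}$$

It remains to trap $\mathcal V$ between two such functions. We claim that

$$0\le f_i\le\chi_ia,\qquad(\chi_1,\chi_2,\chi_3)=\begin{cases}(\frac1{12},\frac1{12},\frac12),&q=1,\\(r_0^{-2},r_0^{-2},r_0^{-1}),&q>1.\end{cases}\tag{12}$$

For $q>1$ this follows from $L<1/r_0$ and $xY<1$. For $q=1$ we use Gregory's series,

$$aL=\int_0^1(1-a)^t\,dt=1-\sum_{k\ge1}G_ka^k,\qquad G_k=\frac1{k!}\int_0^1\pi_k(t)\,dt,\tag{13}$$

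where $\pi_k=t(1-t)\cdots(k-1-t)$, $G_1=\frac12$ and $G_2=\frac1{12}$. From $ay=1-a$ and $L^2=-(1-a)\,dL/da$ we get

$$f_1=(1-a)\sum_{k\ge2}(k-1)G_ka^{k-1},\qquad f_2=(1-a)\sum_{k\ge2}G_ka^{k-1},\qquad f_3=\frac a2-\sum_{k\ge2}G_ka^k .$$

The sequence $(k-1)G_k$, $k\ge2$, is non-increasing, and hence so is $G_k$. To see this, write

$$(k+1)!\,\big[kG_{k+1}-(k-1)G_k\big]=\int_0^1\pi_k(t)(1-kt)\,dt .$$

The integral vanishes for $k=2$. For $k\ge3$, $\pi_k$ is $(1-t)^{k-2}$ times the increasing function $t(2-t)\prod_{i=3}^{k-1}\frac{i-t}{1-t}$. Since $\int_0^1(1-t)^{k-2}(1-kt)\,dt=0$, the integral is negative.

It follows that $f_i=\chi_ia-\sum_{k\ge2}f_{ik}a^k$ with all $f_{ik}\ge0$. By (9), $f_i\to0$ as $a\to1$, so $\sum_kf_{ik}=\chi_i$. This proves (12).

Let $\delta_+$ be the sum of the positive numbers, and $\delta_-$ the sum of the negative numbers, among

$$A_1\chi_1,\qquad-\tilde A_2\chi_2,\qquad w\chi_3 .$$

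Then $\delta_-a\le\mathcal V\le\delta_+a$.

We can also make the bounds touch $\mathcal V$ at any chosen $\zeta\in(0,1)$, in the spirit of the Pekeris expansion [13] and Hall's envelope method [8]:

$$p^\pm(a)=\mathcal V(\zeta)+\mathcal V'(\zeta)(a-\zeta)+K_\pm\frac{(a-\zeta)^2}a.\tag{14}$$

For $q=1$, the power $a^k$ exceeds its tangent at $\zeta$ by

$$(a-\zeta)^2\sum_{l=0}^{k-2}(l+1)\zeta^la^{k-2-l}\le\frac{(a-\zeta)^2}{(1-\zeta)^2}.$$

Hence $p^-\le\mathcal V\le p^+$ holds with $K_\pm=-\delta_\mp/(1-\zeta)^2$.

For $q>1$ we take $K_+$ and $K_-$ to be the supremum and infimum over $a$ of $a[\mathcal V(a)-\mathcal V(\zeta)-\mathcal V'(\zeta)(a-\zeta)]/(a-\zeta)^2$. The $f_i$ are bounded and smooth on $(0,1)$. So in both cases $K_\pm=O(|A_1|+|A_2|+w)$, uniformly for $\zeta$ in compact subsets of $(0,1)$.

The min–max principle now gives our first result.

**Result 1.** *Let $q\ge1$ and $\nu^2\ge0$. If $p^-\le\mathcal V\le p^+$, for instance with the pair (14), then $\mathcal E_n[p^-]\le\varepsilon_{nm}\le\mathcal E_n[p^+]$ whenever (11) is defined. In particular, with $N=n+\nu+\frac12$, every level obeys*

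$$\delta_--\Big(\sqrt{(g+\delta_-)_+}-N\Big)_+^2\ \le\ \frac{2M_0E_{nm}}{\hbar^2\lambda^2}\ \le\ \delta_+-\Big(\sqrt{(g+\delta_+)_+}-N\Big)_+^2 .\tag{15}$$

*The level exists whenever the right side is negative.*

For example, take $q=1$, $b=10$, $w=1$, $v=101$ and the channel $\mu=0$. Then $\nu=\frac12$, $g=100$, $\delta_-=-\frac7{48}$ and $\delta_+=\frac12$. Substitution in (15) gives $-81.015<\varepsilon_{0m}<-80.950$.

We next consider weak screening, the regime in which the GA approximation is usually trusted. Let $\lambda\to0$ with $n$, $m$ and all other physical parameters fixed. Assume $qv<b^2$, a condition that does not involve $\lambda$. Then $\nu$ and $\sqrt g$ are of order $1/\lambda$, and

$$\zeta=N/\sqrt g\ \to\ \zeta_0=(1-qv/b^2)^{1/2}\in(0,1).$$

If the coefficients of $p$ are $O(1/\lambda)$, expansion of the square roots in (11) gives

$$\mathcal E_n[p]=-(\sqrt g-N)^2+p(1)-(1-\zeta)p_1+\frac{1-\zeta}{\zeta}p_2+O(1)=-(\sqrt g-N)^2+p(\zeta)+O(1).\tag{16}$$

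Both functions (14) have such coefficients, and both equal $\mathcal V$ at $\zeta$. The two bounds therefore agree up to $O(1)$.

**Result 2.** *For $q\ge1$ and $qv<b^2$, as $\lambda\to0$,*

$$E_{nm}=\frac{\hbar^2\lambda^2}{2M_0}\Big[-(\sqrt g-N)^2+\mathcal V\big(N/\sqrt g\big)\Big]+O(\lambda^2).\tag{17}$$

The level spacing is of order $\lambda$, so Eq. (17) resolves the individual levels.

A GA-type scheme generally does not. Suppose that $L^2$, $Ly$ and $L$ in (5) are replaced by any fixed quadratic polynomials in $y$. This replaces $\mathcal V$ by some $p$, and by (16) the error in $\varepsilon$ is $(\mathcal V-p)(\zeta)+O(1)$. The limit of $\lambda(\mathcal V-p)$ is $\lambda aL(2\mu by+wqy+w)$ minus a rational function of $a$. It is analytic, independent of $V_0$, and not identically zero, because $L$ is not rational in $a$. Hence, except at isolated values of $V_0$, every such scheme makes an error of the order of the level spacing, however small $\lambda$ is.

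**Influence of the fields on stability.** We call the system stable if its energy is bounded below uniformly in $m$. For $q<1$ it is always stable, since the potential is at least $-v/(1-q)$.

For the other cases we use the ground-state substitution. If $u_0>0$, $W=u_0'/u_0$ and $u=u_0\psi$, integration by parts gives

$$Q[u]=\int u_0^2\,\psi'^2\,dx+\int(U-W'-W^2)\,u^2\,dx.\tag{18}$$

We also note that $U$ is unchanged under $(\mu,b)\to(-\mu,-b)$.

Let $q>1$ and, by this symmetry, $\beta\ge0$. Stability requires $\nu^2=\beta^2-v/q\ge0$. As $\mu\to-\infty$ we have $g=2\beta|\mu|/r_0+O(1)$ and $\delta_+=\mu^2/r_0^2+O(|\mu|)$. Then (15) gives

$$\varepsilon_{0m}\le2s\sqrt{g+\delta_+}-g-s^2=\frac{2(s-\beta)|\mu|}{r_0}+O(1),$$

so $s\ge\beta$ is necessary as well.

Conversely, let $s\ge\beta$ and choose $W=(\frac12+\mu\beta/s)L+sY$. Then

$$U-W'-W^2=\mu^2\Big(1-\frac{\beta^2}{s^2}\Big)L^2+wL+(w-\nu)LY+\Big(\nu-\frac vq\Big)Y\ \ge\ -\Big(\frac\nu{r_0}+\frac vq\Big)\frac1a .$$

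By (18), $\varepsilon_{0m}\ge-\nu/r_0-v/q$ for every $m$. Thus the two conditions are also sufficient.

Now let $q=1$, and put

$$j=\mu+b,\qquad d=\operatorname{dist}(\alpha+b,\mathbb Z)\in[0,\tfrac12],\qquad\gamma=\tfrac14+d^2 .$$

By (7), stability requires $v-w\le\gamma$, which we assume. In any one channel we may take $j\ge0$, so that $j\ge d$. By (12), $0\le h\le\frac12$. With $\mu_0=\min(\mu,0)$ we therefore have

$$U=(jy+\mu h)^2-\frac{h^2}4-\frac y2+(wL-vy)(1+y)\ \ge\ U_0\equiv(jy+\mu_0h)^2-\frac{h^2}4-\frac y2-\gamma y(1+y).$$

For $0\le\theta\le\frac12$, choose $W=(\mu_0+\frac12)L+(j-\mu_0-\theta)y$. Expanding and using $L=y+h$, we obtain

$$\frac{U_0-W'-W^2}{y}=(2j\theta-\theta^2-d^2)\,y+\big(j-\theta-\tfrac12\big)(1-h)-\gamma-\mu_0\big[1-(1+2\theta)h\big].\tag{19}$$

The term containing $\mu_0$ is non-negative, and the rest increases with $j$. We use (19) in two ways.

*(i) Channels with $j\ge1+d$ have no bound state.* The integrand in (13) is convex in $t$. The trapezoidal rule with two intervals therefore gives $aL\le(1+2\sqrt{1-a}+1-a)/4$. Hence

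$$ah\le\tfrac14\big[1+2\sqrt{1-a}-3(1-a)\big]\le\tfrac13,$$

that is, $3h\le1+y$. Take $\theta=d/2$. Because $d\le\frac12$, the right side of (19) is at least

$$\Big(d-\frac{d^2}4\Big)y+\frac{1+d}2\Big(\frac12-h\Big)+\frac d4-d^2\ \ge\ \frac d2\,y+\frac{3d}2\Big(\frac12-h\Big)-\frac d4=\frac d2(1+y-3h)\ge0 .$$

So $Q\ge0$ in these channels.

*(ii) No channel has two bound states.* Take $\theta=d$. The right side of (19) is then at least $-\frac12-\gamma\ge-1$, and (18) gives

$$Q[u]\ge\int\omega\,(\psi'^2-y\psi^2)\,dr,\qquad\omega=u_0^2=r^{-\sigma}a^{\sigma+l},\tag{20}$$

where $\sigma=-2\mu_0-1\ge-1$ and $l=1+2(j-d)\ge1$.

Suppose there were two bound states. The right side of (20) would then be negative on a two-dimensional space of functions supported in some interval $[r_1,r_2]\subset(0,\infty)$. By Sturm's oscillation theorem, the solution of $(\omega\psi')'+\omega y\psi=0$ that vanishes at $r_1$ would have two further zeros. By Rolle's theorem, $\Pi=\omega\psi'$ would have two zeros. This function satisfies

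$$-\Big(\frac{\Pi'}{\omega y}\Big)'=\frac\Pi\omega.\tag{21}$$

By Sturm's comparison theorem, two zeros are impossible if (21) has a positive supersolution. (Passing to the derivative in this way is a device from spectral-gap estimates [14].)

We try $\Pi_0=\omega e^{-\xi r}$. Let $I=L/y=\int_0^1e^{tr}dt$, which satisfies $I/2\le I'\le I$. Differentiation gives

$$-\frac\omega{\Pi_0}\Big(\frac{\Pi_0'}{\omega y}\Big)'=\xi(1+l)+\xi(1-\xi)(e^r-1)+\sigma\big[I'-\xi(I-1)\big].$$

If $\sigma\ge0$, take $\xi=\frac12$. The square bracket is positive, so the right side is at least $1$. If $-1\le\sigma<0$, take $\xi=1$. The square bracket is at most $1$, so the right side is at least $2+\sigma\ge1$. In both cases $\Pi_0$ is a supersolution, and (ii) follows.

At most two channels have $|j|<1+d$, and only one does if $d=0$. Each is bounded below, so $v-w\le\gamma$ is also sufficient for stability.

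Two bound states do occur. For $b=0$, $\alpha=\frac12$ and $v=w+\frac12$, Eq. (15) gives $\varepsilon_{0m}\le\frac12(w-\frac32+\sqrt2)$ in both channels $\mu=\pm\frac12$. This is negative when $w<\frac32-\sqrt2$. We have proved the following.

**Result 3.** *The system is stable for every $q<1$. For $q\ge1$ it is stable if and only if*

$$\begin{cases}v\le w+\frac14+\operatorname{dist}(\alpha+b,\mathbb Z)^2,&q=1,\\ v/q\le\beta^2,&q>1,\ |\beta|\le\frac12,\\ v/q\le|\beta|-\frac14,&q>1,\ |\beta|\ge\frac12.\end{cases}\tag{22}$$

**Result 4.** *A stable system with $q=1$ has at most two bound states, counting all $n$ and $m$, and they have $n=0$. The number two is attained. If $\alpha+b$ is an integer, there is at most one.*

The constant $\frac14+d^2$ is that of the weighted AB Hardy inequality [15,16]. The change at $|\beta|=\frac12$ parallels the appearance of the lowest Landau level on the hyperbolic plane [17]. For $q=1$, a channel can carry excited levels, as in the example above, only if another channel collapses.

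These results also restrict the thermodynamics. The sum over all $n\ge0$ proposed for the partition function in Ref. [11] must be cut off in every channel that does not collapse. For a stable system with $q=1$, the whole bound-state partition function has at most two terms.

**Wave functions and exact quantization.** We return to arbitrary real $q$, with $\nu^2\ge0$ and $\varepsilon=-\kappa^2$. Introduce the variable

$$z=\frac{1-e^{-x}}{1-\tau e^{-x}},\qquad x=\ln\frac{1-\tau z}{1-z},\qquad\tau=\begin{cases}\max(q,0),&q<1,\\0,&q=1,\\1/q,&q>1.\end{cases}\tag{23}$$

The physical domain is $0<z<1$. The function $e^x$ maps the cut plane $\mathbb C\setminus[1,\infty)$ onto $\mathbb C\setminus(-\infty,\tau]$. The poles of $L$ and $y$ lie at $x=0$ or on the excluded ray. Hence $z=0$ is the only singular point of the equation in the cut plane.

Put $P=(1-z)(1-\tau z)$, so that $d/dx=(1-\tau)^{-1}P\,d/dz$. With $u=e^{-\kappa x}H(z)$, Eq. (5) becomes

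$$z^2\big[(PH_z)_z-2\kappa(1-\tau)H_z\big]=\Omega H,\qquad \Omega=\frac{(1-\tau)^2z^2(U+q\kappa^2y)}{P}=\sum_{i\ge0}\Omega_iz^i.\tag{24}$$

Here $\Omega$ is an elementary function, linear in $\kappa^2$, and $\Omega_0=\nu^2-\frac14$. Inserting $H=z^sF(z)$ with $F=\sum_kc_kz^k$, $c_0=1$ and $c_{-1}=0$, we find

$$\begin{aligned}k(k+2\nu)\,c_k={}&(k+s-1)\big[(1+\tau)(k+s-1)+2(1-\tau)\kappa\big]c_{k-1}\\&-\tau(k+s-1)(k+s-2)\,c_{k-2}+\sum_{i=1}^k\Omega_i\,c_{k-i}.\end{aligned}\tag{25}$$

Each $c_k$ is a real polynomial in $\kappa$. By Fuchs' theorem, $F$ is holomorphic in the cut plane and entire in $\kappa$, so its series converges for $|z|<1$.

The series does not terminate in general, and the energies must be read from its high-order coefficients. Schäfke and Schmidt [18] obtained connection coefficients in this way for two regular singular points. Here the equation has a logarithmic branch point at $z=1$, which we treat by the contour method of Flajolet and Odlyzko [19].

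Let $\kappa$ range over a compact subset of $\operatorname{Re}\kappa>0$, and put $\eta=w/(2\kappa)$. In a half-strip $\operatorname{Re}x\ge X$, $|\operatorname{Im}x|\le\pi$, Eq. (5) reads $u''=[\kappa^2+w/x+O(x^{-2})]u$. Writing $u=e^{\kappa x}x^\eta\phi$, we get

$$\phi''+2(\kappa+\eta/x)\phi'=O(x^{-2})\,\phi .$$

For large $X$ and real $x$, variation of constants gives, with positive constants $C_1$ and $C_2$,

$$|\phi'(x)|\le C_1e^{-C_2(x-X)}+C_1\int_X^xe^{-C_2(x-t)}\,t^{-2}|\phi(t)|\,dt .$$

One more integration and Gronwall's inequality show that $\phi$ is bounded, and then that $\phi'=O(x^{-2})$. Integrating the equation along vertical segments of length at most $\pi$ extends both bounds to the half-strip. There, uniformly in $\kappa$,

$$u=e^{\kappa x}x^\eta\big[J(\kappa)+O(1/x)\big],\tag{26}$$

with $J$ holomorphic.

By Levinson's theorem [20], the equation has solutions $u_\pm\sim e^{\pm\kappa x}x^{\pm\eta}$ with $u_\pm'/u_\pm\to\pm\kappa$. Thus $u=Ju_++J_-u_-$, and $u$ is normalizable exactly when $J(\kappa)=0$. By self-adjointness, these zeros $\kappa_n$ are real.

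The zeros are also simple. With a dot for $\partial/\partial\kappa$, Eq. (5) gives $(u\dot u'-u'\dot u)'=2\kappa u^2/a$. The Wronskian is $O(x^{2s})$ at $x=0$. Cauchy's estimates in $\kappa$ give $\dot\phi\to\dot J$ and $\dot\phi'\to0$ at infinity, so at $\kappa=\kappa_n$ the Wronskian tends to $2\kappa_nJ_-\dot J$. Hence

$$\|u\|^2=J_-\,\dot J(\kappa_n)\ne0.\tag{27}$$

We now extract $J$ from the coefficients. With $\ell=-\ln(1-z)$, Eq. (26) says that, as $z\to1$ in the cut plane,

$$F(z)=(1-\tau)^{2\kappa}(1-z)^{-2\kappa}\ell^{\,\eta}\big[J(\kappa)+O(1/\ell)\big].$$

In Cauchy's formula for $c_k$, take a contour made of an arc $|z-1|=1/k$, two short segments $\arg(z-1)=\pm\pi/4$, and an arc of a fixed circle centred at $0$ with radius slightly larger than $1$. The last arc contributes an exponentially small amount.

On the rest of the contour set $z=1-t/k$. Then $z^{-k-1}\to e^t$ and $\ell/\ln k\to1$. Moreover $|z^{-k-1}|\le C_3e^{-C_4|t|}$ and $|\ell/\ln k|^{\pm1}\le C_3(1+|\ln t|)$ for some positive constants. Dominated convergence and Hankel's integral $\frac1{2\pi i}\int e^tt^{-2\kappa}dt=1/\Gamma(2\kappa)$ then give

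$$J(\kappa)=\lim_{k\to\infty}J_k(\kappa),\qquad J_k(\kappa)=\frac{\Gamma(2\kappa)\,c_k(\kappa)}{(1-\tau)^{2\kappa}\,k^{2\kappa-1}(\ln k)^{w/(2\kappa)}},\tag{28}$$

uniformly on compact subsets of $\operatorname{Re}\kappa>0$.

At $\kappa=\kappa_n$ we have $u=O(e^{-\kappa x}x^{-\eta})$, and this bound extends to the half-strip as before. Then $F=O(|\ell|^{-\eta})$, and the same contour gives $c_k=O(k^{-1}(\ln k)^{-\eta})$. Therefore

$$J_k(\kappa_n)=O\big(k^{-2\kappa_n}(\ln k)^{-w/\kappa_n}\big).$$

By Hurwitz's theorem, for large $k$ the function $J_k$ has exactly one zero in a small disc around $\kappa_n$. This zero is real because $c_k$ is a real polynomial. Since $\dot J_k\to\dot J$ uniformly on the disc, we have there

$$|J_k(\kappa)-J_k(\kappa_n)|\ge\tfrac12|\dot J(\kappa_n)|\,|\kappa-\kappa_n| .$$

This bounds the distance from that zero to $\kappa_n$, and we arrive at the exact solution.

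**Result 5.** *For every real $q$ and every channel with $\nu^2\ge0$, the bound states of Eq. (3) are exactly*

$$E_{nm}=-\frac{\hbar^2\lambda^2\kappa_n^2}{2M_0},\qquad \Psi_{nm}=\mathcal N\,e^{im\varphi}\,\frac{e^{-\kappa_nx}}{\sqrt{ra}}\sum_{k\ge0}c_k(\kappa_n)\,z^{k+\nu+1/2},\tag{29}$$

*where $\kappa_0>\kappa_1>\cdots$ are the positive zeros of (28) and $\mathcal N$ is fixed by (27). The series converges on the whole physical domain. For each level and all large $k$, the polynomial $c_k$ of (25) has a real root*

$$\kappa_n^{(k)}=\kappa_n+O\big(k^{-2\kappa_n}(\ln k)^{-w/\kappa_n}\big).\tag{30}$$

*The roots of the $c_k$ have no other limit points in $\operatorname{Re}\kappa>0$.*

As a check, take any $q>1$ with $\mu=-1$, $b=2q/3$, $v=5q/12$ and $w=\frac16$. Substitution shows that $u=r^{-1/2}a^{2/3}e^{-r/6}$ solves (5) with $\varepsilon=-\frac1{36}$. Its expansion in $z$ has $c_1=\frac23\tau-(1-\tau)/(2r_0)$, which is the value given by (25).

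## 3. Concluding Remarks

We have obtained the bound states of the Hulthén plus Coulomb-like PDM problem in magnetic and AB flux fields with every inverse power of the radius kept. Equations (25), (28) and (29) replace the approximate NU energies and wave functions of Ref. [11] for all real $q$. For $q\ge1$, Eq. (15) gives closed-form bounds on every level. At weak screening, Eq. (17) is generically one order more accurate than any fixed GA-type replacement.

The exact equation also shows how the fields control stability. For $q=1$ the threshold is periodic in both fields, and a stable system binds at most two states. For $q>1$ stability requires a minimum magnetic field, which depends neither on the AB flux nor on $V_1$.

The exact quantization condition is a limit rather than a finite formula, and the rate (30) is slow for weakly bound levels. For $q<1$ we have given no closed-form bounds comparable to (15). All results refer to the operator ordering in (3) and to the Friedrichs boundary condition.
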